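# Exact network conditions for games with multidimensional strategies: Existence, uniqueness and convergence under heterogeneous substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the sufficient network conditions of Parise and Ozdaglar by a condition that is necessary and sufficient for uniqueness of equilibrium in all games with given curvature bounds. For two activities with heterogeneous substitutes on a symmetric network, the exact network measure is the largest spectral radius of a bipartite subnetwork. For many activities on an arbitrary directed network, it is a shifted and rescaled spectral norm. As a consequence we settle their open problem on the minimum eigenvalue condition. In both cases the exact condition also gives exponential convergence of continuous and damped best response dynamics for general nonlinear costs.

## 1. Introduction

Agents who interact over a network often choose several things at once. Firms divide research effort among projects, and towns fund more than one local public good. Such agents rarely react to their neighbors in the same way. The theory of network games is sharpest when one of these two features is absent. With one activity, uniqueness of equilibrium is governed by the largest eigenvalue of the network for complements (Ballester et al., 2006) and by the lowest eigenvalue for substitutes (Bramoullé et al., 2014; Allouch, 2015). Chen et al. (2018) treat several activities with a common network effect.

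Parise and Ozdaglar (2019), henceforth PO, unified these results. Let $\kappa_1$ be a lower bound on the curvature of each agent's cost and $\kappa_2$ an upper bound on the effect of its neighbors. Their main result (Table 2 and Theorems B.1–B.4 there) derives regularity of the game Jacobian, and hence uniqueness, from

$$\kappa_1-\kappa_2\,w(G)>0. \tag{1}$$

They allow $w(G)=\|G\|_2$ or $\|G\|_\infty$ in general. For substitutes on a symmetric network they allow the smaller measure $|\lambda_{\min}(G)|$, provided strategies are scalar or all agents share one weight matrix. In their Section 4.2.3 they leave open whether this measure works when the number $n$ of activities exceeds one and the weights are heterogeneous.

We find the smallest measure that can be used in (1). The argument has two steps. The first, which is elementary, characterizes this measure by a max–min problem (Theorem 1). The second, which is our main contribution, evaluates it (Theorems 2–4). For two activities with heterogeneous substitutes on a symmetric network, the answer is

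$$\beta(G):=\max_{A\subseteq\{1,\dots,N\}}\|G_{A,A^c}\|_2 .$$

On every connected non-bipartite network, $\beta(G)$ lies strictly between $|\lambda_{\min}(G)|$ and $\|G\|_2$. The open problem therefore has a negative answer on all these networks, and on all of them the spectral norm condition can be strictly weakened. If each agent's weight matrix is symmetric, the minimum eigenvalue condition is valid on every planar network, but it fails on the complete network with five agents. Table 1 collects the results.

| Weights | Network | Activities | Best earlier measure known to us | Exact measure |
|---|---|---|---|---|
| substitutes | symmetric | $n=2$ | $\lVert G\rVert_2$ | $\beta(G)$ |
| substitutes | symmetric | $n\ge3$ | $\lVert G\rVert_2$ | between $\beta(G)$ and $\beta(G)/0.878$ |
| substitutes | any | $n\ge N$ | $\rho(G)$ | $\inf\lVert P(G-S)P^{-1}\rVert_2$ |
| symmetric substitutes | any | $n\ge N$ | $\rho(G)$ | $\frac14\inf\lVert PS^{-1/2}(G-S)P^{-1}\rVert_2^2$ |
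| symmetric substitutes | symmetric, $\lambda_{\max}\le3\lvert\lambda_{\min}\rvert$ | $n\ge2$ | $\lVert G\rVert_2$ | $\lvert\lambda_{\min}(G)\rvert$ |

*Table 1: Network measures for $N$ agents with heterogeneous weights. The infima are over positive diagonal matrices $P,S$. They give sufficient conditions for every $n$.*

Besides PO, several papers are close to ours. Sufficiency of the spectral radius $\rho(G)$ follows from Scutari et al. (2014). Conditions of this type appear for scalar games in Bayer et al. (2021) and Bracale and Michailidis (2026), and they ignore the sign of the interaction. Melo (2018) and Zenou and Zhou (2022) also obtain uniqueness through variational inequalities. Naghizadeh and Liu (2018) give a necessary and sufficient P-matrix condition for scalar games with linear best responses. Ebrahimi and Naghizadeh (2024) apply it to games on several network layers, where both extreme eigenvalues matter. Their test concerns one given linear game, whereas ours covers all nonlinear costs and convex constraints compatible with $\kappa_1$ and $\kappa_2$.

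Some of our tools come from other fields. The measure in Theorem 1 is an analogue of the structured singular value (Doyle, 1982) and its phase-sensitive version (Tits et al., 1999). In that theory, diagonal scaling bounds are known to become exact when the uncertainty is suitably enlarged (see Ball et al., 2014), and Theorem 3b is a result of this kind. We also use the rounding of Goemans and Williamson (1995). The constant $\sigma(G)$ in Theorem 4 is a case of Strang's (1962) bound for Jordan products.

Sections 2 and 3 give the model and the variational tools. Section 4 states the main results. Sections 5–7 apply them to uniqueness, best response dynamics and comparative statics, and Section 8 concludes. Appendices A–C contain the proofs. Appendix D answers a second question of PO, on uniform P-functions, for rectangular domains.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ for the spectral norm and $\mathbf 1$ for the all-ones vector. The order $\succeq$ is the semidefinite order on symmetric matrices, and $\le_e$ is the entrywise order. For $v=(v^1,\dots,v^N)\in\mathbb R^{Nn}$ and $r\in\mathbb R^N_{>0}$, we set $|v|_r^2=\sum_i r_i|v^i|^2$. The set of positive diagonal $N\times N$ matrices is $\mathcal D$. The submatrix of $G$ with rows in $A$ and columns outside $A$ is $G_{A,A^c}$; an empty matrix has norm zero.

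## 2. Network games

There are $N\ge2$ agents. The network is a nonnegative $N\times N$ matrix $G$ with zero diagonal. Agent $i$ chooses $x^i\in\mathcal X^i\subseteq\mathbb R^n$ to minimize

$$J^i(x^i,z^i(x)),\qquad z^i(x):=\sum_j G_{ij}x^j .$$

Let $\mathcal X=\prod_i\mathcal X^i$. Let $D^i$ and $K^i$ be the Jacobians of $\nabla_{x^i}J^i$ with respect to $x^i$ and $z^i$. We call $K^i$ the *weight* of agent $i$, and consider three classes of $n\times n$ weights:

$$\begin{aligned}
\mathcal K^{\rm mix}&=\{K:\|K\|_2\le1\} &&\text{(mixed effects)},\\
\mathcal K^{\rm sub}&=\{K:\|K\|_2\le1,\ K+K^\top\succeq0\} &&\text{(substitutes)},\\
\mathcal K^{\rm sym}&=\{K:K=K^\top,\ 0\preceq K\preceq I\} &&\text{(symmetric substitutes)}.
\end{aligned}$$

All three are compact and convex. The second is the notion of substitutes in Theorem B.3 of PO.

**Assumption 1.** Fix a class $c\in\{\rm mix,sub,sym\}$ and constants $\kappa_1,\kappa_2>0$. Each $\mathcal X^i$ is nonempty, closed and convex. Each $J^i$ is twice continuously differentiable near $\mathcal X^i\times z^i(\mathcal X)$, and on that set $D^i\succeq\kappa_1I$ and $K^i\in\kappa_2\mathcal K^c$.

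For given $G,\kappa_1,\kappa_2$, let $\mathcal F^c_n$ be the family of all games satisfying Assumption 1. The weights may vary with the agent and with the strategies.

**Example 1 (Several activities with agent-specific spillovers).** A linear quadratic game has costs

$$J^i=\tfrac12(x^i)^\top Q^ix^i+(K^iz^i(x)+a^i)^\top x^i. \tag{2}$$

Take the complete network $G=\mathbf 1\mathbf 1^\top-I$ with $N=16$, $\mathcal X^i=\mathbb R^2$ and $a^i=0$. For eight agents let

$$Q^i=\begin{bmatrix}35&13\\13&6\end{bmatrix},\qquad K^i=\begin{bmatrix}1&0\\0&1/6\end{bmatrix},\qquad v^i=\begin{bmatrix}1\\-2\end{bmatrix}.$$

For the other eight, exchange the two activities in $Q^i$, $K^i$ and $v^i$. The matrix $Q^i-I$ has determinant $1$ and positive trace, so we may take $\kappa_1>1=\kappa_2$. Since $\lambda_{\min}(G)=-1$, the minimum eigenvalue condition holds.

In the first group $z^i(v)=(-9,-6)$, so $Q^iv^i=(9,1)=-K^iz^i(v)$. The second group is symmetric. Hence every multiple of $v$ is a Nash equilibrium, although all weights are diagonal and positive definite.

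## 3. Connection with variational inequalities

The *game Jacobian* $F$ has blocks $F^i(x)=\nabla_{x^i}J^i(x^i,z^i(x))$.

**Definition 1.** The map $F$ is

a) *$r$-strongly monotone* with constant $\alpha>0$ if $\sum_i r_i(F^i(x)-F^i(y))^\top(x^i-y^i)\ge\alpha|x-y|_r^2$ for all $x,y\in\mathcal X$;

b) a *uniform block P-function* if there is $\eta>0$ with $\max_i(F^i(x)-F^i(y))^\top(x^i-y^i)\ge\eta|x-y|^2$ for all $x,y\in\mathcal X$.

Property a) uses weights as in Rosen (1965), and it implies b). For $r=\mathbf 1$ it is ordinary strong monotonicity.

**Proposition 1** (Facchinei and Pang, 2003, Propositions 1.4.2 and 3.5.10). *Under Assumption 1, $x^\star\in\mathcal X$ is a Nash equilibrium if and only if $F(x^\star)^\top(x-x^\star)\ge0$ for all $x\in\mathcal X$. If $F$ is a uniform block P-function, there is exactly one such point.*

The worst effect that neighbors can have on one agent is measured by

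$$h^c(a,b):=\max_{K\in\mathcal K^c}(-a^\top Kb)\ge0,\qquad h_i(v):=h^c(v^i,z^i(v)).$$

**Lemma 1.** *For $a,b\in\mathbb R^n$,*

$$\begin{aligned}
h^{\rm mix}(a,b)&=|a||b|,\\
h^{\rm sub}(a,b)&=\max\{-y^\top b:\ |y|\le|a|,\ y^\top a\ge0\}=|a|\min_{s\ge0}|b-sa|,\\
h^{\rm sym}(a,b)&=\tfrac12\big(|a||b|-a^\top b\big)=\inf_{s>0}\frac{|b-sa|^2}{4s}.
\end{aligned}$$

*Under Assumption 1, for $x,y\in\mathcal X$ and $v=x-y$,*

$$(F^i(x)-F^i(y))^\top v^i\ge\kappa_1|v^i|^2-\kappa_2h_i(v). \tag{3}$$

## 4. Properties of the game Jacobian

### 4.1. An exact condition

**Definition 2.** The *threshold* of $G$ is

$$w_n^c(G):=\max\{w\ge0:\ \text{some } v\in\mathbb R^{Nn}\setminus\{0\}\text{ has } h_i(v)\ge w|v^i|^2\text{ for all }i\}.$$

A pair $(r,w)$ with $r\in\mathbb R^N_{>0}$ is a *certificate* if $\sum_i r_ih_i(v)\le w|v|_r^2$ for all $v\in\mathbb R^{Nn}$.

A certificate gives $w_n^c\le w$. By (3), it also makes $F$ $r$-strongly monotone with constant $\kappa_1-\kappa_2w$ whenever this number is positive. The pair $(\mathbf 1,\|G\|_2)$ is always a certificate, so the maximum in Definition 2 exists by compactness of the unit sphere.

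By Lemma 1, $h_i(v)$ depends only on the inner products of $v^1,\dots,v^N$. Thus $w_n^c$ is nondecreasing in $n$ and constant for $n\ge N$. We write $\bar w^c:=w_N^c$.

**Theorem 1 (Exact condition).** *For any $G,n,c,\kappa_1,\kappa_2$, the following are equivalent:*

*a) $\kappa_1-\kappa_2w_n^c(G)>0$;*

*b) the game Jacobian of every game in $\mathcal F_n^c$ is a uniform block P-function;*

*c) every game in $\mathcal F_n^c$ has exactly one Nash equilibrium.*

*If $\kappa_1<\kappa_2w_n^c(G)$, then $\mathcal F_n^c$ contains a linear quadratic game with $\mathcal X^i=\mathbb R^n_{\ge0}$ and a continuum of equilibria. For $c\in\{\rm sub,sym\}$ its weights can be chosen with $K^i+(K^i)^\top\succ0$.*

### 4.2. Symmetric networks

Given unit vectors $p_1,\dots,p_N\in\mathbb R^k$, define

$$G^p_{ij}:=G_{ij}\,\frac{1-p_i^\top p_j}{2},\qquad \beta_k(G):=\max_p\rho(G^p).$$

The sequence $\beta_k$ is nondecreasing. For $k=1$ the $p_i$ are signs, and $G^p$ keeps exactly the links that cross a partition $(A,A^c)$. Hence $\beta_1=\beta$ when $G$ is symmetric.

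**Theorem 2 (Heterogeneous substitutes).** *Let $G=G^\top$ and $c={\rm sub}$.*

*a) $w_1^{\rm sub}=|\lambda_{\min}(G)|$.*

*b) For $n=2$, the pair $(\mathbf 1,\beta(G))$ is a certificate, and*
$$w_2^{\rm sub}=\beta(G)=\max\{|\lambda_{\min}(H)|:\ H=H^\top,\ 0\le_eH\le_eG\}.$$

*c) For $n\ge2$, the pair $(\mathbf 1,\beta_n(G))$ is a certificate, and*
$$\beta(G)\le\beta_{n-1}(G)\le w_n^{\rm sub}\le\beta_n(G)\le\beta(G)/0.878 .$$
*Moreover, $\bar w^{\rm sub}=\beta_N(G)=\inf_{S\in\mathcal D}\|G-S\|_2$.*

*d) If $G$ is connected and not bipartite, then for every $n\ge2$*
$$|\lambda_{\min}(G)|<w_n^{\rm sub}\le\tfrac12\big(\|G\|_2+|\lambda_{\min}(G)|\big)<\|G\|_2 .$$

Part b) has a simple reading. With two activities, an agent's reaction can be rotated relative to the change that caused it. The proof shows that these rotations act as if links were weakened. The lowest eigenvalue is not monotone in the links, so it must be controlled on every subnetwork.

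### 4.3. Arbitrary networks

**Theorem 3 (Directed networks).** *Let $G$ be any network.*

*a) $w_n^{\rm mix}=\rho(G)$ for every $n$.*

*b) The thresholds for $n\ge N$ are*
$$\bar w^{\rm sub}=\inf_{P,S\in\mathcal D}\|P(G-S)P^{-1}\|_2,\qquad \bar w^{\rm sym}=\tfrac14\inf_{P,S\in\mathcal D}\|PS^{-1/2}(G-S)P^{-1}\|_2^2 .$$
*For each class $c$ and each $w>\bar w^c$, some pair $(r,w)$ is a certificate for all $n$.*

*c) $\rho(G)/2\le\bar w^{\rm sub}\le\rho(G)$. The second inequality is strict if $G$ and $G^\top G$ are irreducible.*

The shift $S$ is what substitutability contributes; without it the first formula gives $\rho(G)$. That formula can be evaluated by bisection on $w$. With $R=P^2$ and $T=RS$, the bound $\|P(G-S)P^{-1}\|_2\le w$ is the linear matrix inequality

$$\begin{bmatrix}wR&(RG-T)^\top\\RG-T&wR\end{bmatrix}\succeq0,\qquad R,T\in\mathcal D .$$

### 4.4. Symmetric weights

For symmetric $G\ne0$, write $m=|\lambda_{\min}(G)|$ and $M=\|G\|_2$, so that $0<m\le M$. Set

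$$\sigma(G):=\begin{cases}m&\text{if }M\le3m,\\[2pt] \dfrac{(M+m)^2}{8(M-m)}&\text{if }M>3m.\end{cases}$$

**Theorem 4 (Symmetric substitutes).** *Let $G=G^\top\neq0$, $c={\rm sym}$ and $n\ge2$.*

*a) The pair $(\mathbf 1,\sigma(G))$ is a certificate.*

*b) $\max\{m,M/8\}\le w_n^{\rm sym}\le\sigma(G)\le\frac{81}{56}\max\{m,M/8\}$. In particular, $w_n^{\rm sym}=m$ if $M\le3m$.*

*c) Suppose $G$ is connected and $\lambda_{\min}(G)$ has an eigenvector with no zero entry. Then $w_n^{\rm sym}=m$ only if $M\le3m$.*

*d) On the complete network with $N\ge5$, $w_n^{\rm sym}=\sigma(G)=N^2/(8(N-2))$ for all $n\ge3$.*

## 5. Existence and uniqueness

**Corollary 1 (Two activities).** *Let $G=G^\top$. Every game in $\mathcal F_2^{\rm sub}$ has a unique equilibrium if and only if $\kappa_1>\kappa_2\beta(G)$. In that case every such game is strongly monotone with constant $\kappa_1-\kappa_2\beta(G)$.*

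*Proof.* Combine Theorems 1 and 2b with (3). ∎

Call the minimum eigenvalue condition *valid* if $\kappa_1>\kappa_2|\lambda_{\min}(G)|$ always implies a unique equilibrium throughout $\mathcal F_n^c$.

**Corollary 2 (The open problem of PO).** *Let $G$ be symmetric and connected, and let $n\ge2$.*

*a) For substitutes, the minimum eigenvalue condition is valid if and only if $G$ is bipartite.*

*b) For symmetric substitutes, it is valid and gives strong monotonicity if $M\le3m$. This covers every 4-colorable network, hence every planar network, with arbitrary link weights. It is not valid if $M>8m$, nor on the complete network with $N\ge5$.*

*Proof.* By Theorem 1, validity means $w_n^c\le m$. Bipartite networks have $m=M$, so a) follows from Theorem 2d.

Part b) follows from Theorem 4, using the eigenvector $(N-1,-1,\dots,-1)$ for the complete network. That 4-colorability implies $M\le3m$ is Hoffman's (1970) bound, whose weighted form is proved as follows. Assign to the four colors unit vectors with pairwise inner products $-1/3$, and let $p_i$ be the vector of agent $i$. For a unit Perron vector $u$,
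$$-m\le\sum_{i,j}G_{ij}u_iu_j\,p_i^\top p_j=-M/3 .$$
Planar networks are 4-colorable by the four color theorem. ∎

For $n=1$, Theorems 1 and 2a give the uniform P-function conclusion of Theorem B.4 in PO without its requirement that the weights be bounded away from zero. Their Theorem B.3 uses the extra information that all weights coincide, and is complementary to our results.

**Example 1 (continued).** Consider the complete network with 16 agents and $n\ge2$. For heterogeneous weights, PO require $\kappa_1>15\kappa_2$. Here $\beta(G)=8=(M+m)/2$, so the exact condition for substitutes is $\kappa_1>8\kappa_2$. For symmetric substitutes, $\kappa_1>\frac{16}{7}\kappa_2$ suffices, and this is exact for $n\ge3$.

## 6. Best response dynamics

Let $B(x)$ be the vector of best responses to $x$. We study the continuous dynamics $\dot x=B(x)-x$ and the damped dynamics $x_{k+1}=x_k+\tau(B(x_k)-x_k)$.

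Under strong monotonicity, Theorem 1 of PO proves convergence of the continuous dynamics for costs that are quadratic in the own strategy. A certificate removes this restriction and gives a rate. We use the gap function of Nikaido and Isoda (1955),

$$V(x):=\sum_i r_iV_i(x),\qquad V_i(x):=J^i(x^i,z^i(x))-\min_{y\in\mathcal X^i}J^i(y,z^i(x)).$$

Its use as a Lyapunov function follows Hofbauer and Sorin (2006), who treat zero-sum games.

**Theorem 5 (Exponential convergence).** *Under Assumption 1, let $(r,w)$ be a certificate with $\alpha:=\kappa_1-\kappa_2w>0$, and let $x^\star$ be the equilibrium. Set $P={\rm diag}(\sqrt{r_i})$, $\ell=\frac{\kappa_2}{\kappa_1}\|PGP^{-1}\|_2$ and $\gamma=\min\{1,2\alpha/\kappa_1\}$. For every $x\in\mathcal X$:*

*a) $V(x+\tau(B(x)-x))\le(1-\gamma\tau+\ell^2\tau^2)V(x)$ for all $\tau\in[0,1]$;*

*b) the continuous dynamics started at $x$ satisfy $V(x(t))\le e^{-\gamma t}V(x)$;*

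*c) $|x-x^\star|_r\le(1+\kappa_1\ell/\alpha)\sqrt{2V(x)/\kappa_1}$.*

Thus the continuous dynamics converge globally and exponentially. So do the damped dynamics when $\tau\in(0,1]$ and $\ell^2\tau<\gamma$. For two activities with substitutes on a symmetric network, and for $n\ge N$ on any network, this holds in the whole range of Theorem 1a. In these cases uniqueness throughout the family is equivalent to global convergence to a single point throughout the family.

## 7. Comparative statics

Theorem 4 of PO derives Lipschitz dependence on parameters from the uniform block P-property. It therefore applies under the exact condition of Theorem 1. With a certificate, the argument of Dafermos (1988) gives an explicit constant.

**Corollary 3.** *In the setting of Theorem 5, let $\tilde x$ be an equilibrium of another differentiable game on $\mathcal X$, with game Jacobian $\tilde F$. Then $|\tilde x-x^\star|_r\le|F(\tilde x)-\tilde F(\tilde x)|_r/\alpha$.*

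*Proof.* Let $v=\tilde x-x^\star$. The first-order conditions give $(\tilde F^i(\tilde x)-F^i(x^\star))^\top v^i\le0$ for each $i$. Hence $\alpha|v|_r^2\le\sum_i r_i(F^i(\tilde x)-\tilde F^i(\tilde x))^\top v^i$. Now apply Cauchy–Schwarz. ∎

## 8. Conclusions

With several activities and heterogeneous substitutes, neither extreme eigenvalue of the network determines uniqueness. We identified the exact measure and evaluated it for two activities on symmetric networks and for $n\ge N$ on all networks.

Our conditions are necessary for a family of games; a particular game may have a unique equilibrium without them. For $3\le n<N$ on symmetric networks, Theorem 1 is still exact, but in general we evaluate the threshold only up to $\beta_{n-1}\le w_n^{\rm sub}\le\beta_n$. We do not know whether the lower bound is always attained, as it is for $n=2$.

## Appendix A. Proofs of Lemma 1 and Theorem 1

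### Proof of Lemma 1

The mixed case is immediate.

*Substitutes.* We may assume $a\ne0$. If $K\in\mathcal K^{\rm sub}$, then $y=K^\top a$ satisfies $|y|\le|a|$ and $y^\top a\ge0$. Conversely, each such $y$ arises from $K^\top=(|y|/|a|)U$. Here $U$ rotates the plane of $a$ and $y$ by an angle at most $\pi/2$ and fixes its orthogonal complement, with $U=I$ if $y$ is a multiple of $a$. This proves the first formula.

For such $y$ and $s\ge0$ we have $-y^\top b\le-y^\top(b-sa)\le|a||b-sa|$. Take $s=\max\{0,a^\top b\}/|a|^2$ and $e=b-sa$. Then $e^\top a\le0$ and $s\,e^\top a=0$. Equality therefore holds for $y=-|a|e/|e|$, or for $y=0$ if $e=0$.

*Symmetric substitutes.* Write $K=(I+U)/2$ with $U$ symmetric and $\|U\|_2\le1$. Then $-a^\top Kb\le\frac12(|a||b|-a^\top b)$. For nonzero $a,b$, equality holds when $U$ is a reflection, or the identity, taking $b/|b|$ to $-a/|a|$. The second expression follows by expanding the square and minimizing over $s$.

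*Inequality (3).* Integration along the segment from $y$ to $x$ gives $F^i(x)-F^i(y)=\bar Dv^i+\bar Kz^i(v)$, where $\bar D$ and $\bar K$ are averages of $D^i$ and $K^i$. By convexity, $\bar D\succeq\kappa_1I$ and $\bar K\in\kappa_2\mathcal K^c$. ∎

### Proof of Theorem 1

Assume a). By Definition 2, the continuous function $\max_i(\kappa_1|v^i|^2-\kappa_2h_i(v))$ is positive on the unit sphere. Let $\eta>0$ be its minimum there. Homogeneity and (3) give b). Proposition 1 shows that b) implies c).

Suppose a) fails. Let $v\ne0$ attain the threshold, so that $\kappa_2h_i(v)\ge\kappa_1|v^i|^2$ for all $i$. Choose $K^i\in\kappa_2\mathcal K^c$ with $-(v^i)^\top K^iz^i(v)=\kappa_2h_i(v)$. In (2), take
$$\mathcal X^i=\{tv^i:0\le t\le1\},\qquad a^i=0,\qquad Q^i=q_iI,$$
where $q_i=\kappa_2h_i(v)/|v^i|^2$ if $v^i\ne0$ and $q_i=\kappa_1$ otherwise. This game lies in $\mathcal F_n^c$. Since $(v^i)^\top F^i(tv)=0$ for all $i$, each $tv$ with $t\in[0,1]$ is an equilibrium. Thus c) fails.

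Finally, suppose $\kappa_1<\kappa_2w_n^c$. Then $e^i:=-K^iz^i(v)-\kappa_1v^i$ satisfies $(e^i)^\top v^i>0$ whenever $v^i\ne0$. This remains true after replacing each $K^i$ by $(1-\varepsilon)K^i+\varepsilon\kappa_2I$ for small $\varepsilon>0$. In the two substitute classes, the new weights have positive definite symmetric part. Set
$$Q^i=\kappa_1I+\frac{e^i(e^i)^\top}{(e^i)^\top v^i},\qquad \bar x^i=|v|\mathbf 1\qquad\text{if }v^i\ne0,$$
and $Q^i=\kappa_1I$, $\bar x^i=0$ otherwise. The points $\bar x+tv$ with $t\in[0,1]$ are nonnegative.

If $v^i\ne0$, then $Q^iv^i+K^iz^i(v)=0$, so the choice $a^i=-Q^i\bar x^i-K^iz^i(\bar x)$ makes $F^i$ vanish at all these points. If $v^i=0$, choose $a^i$ so large that $F^i$ is nonnegative at all of them. Each of these points is then an equilibrium on $\mathbb R^{Nn}_{\ge0}$. ∎

## Appendix B. Proofs of Theorems 2–4

**Lemma B.1.** *For any network and any unit vectors $p_i\in\mathbb R^k$, we have $w_{k+1}^{\rm sub}\ge\rho(G^p)$.*

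*Proof.* Let $u\ne0$ be a nonnegative vector with $G^pu=\rho(G^p)u$. Put $v^i=u_i(1,p_i)/\sqrt2$ and $y^i=u_i(-1,p_i)/\sqrt2$. Then $|y^i|=|v^i|=u_i$ and $(y^i)^\top v^i=0$. Lemma 1 gives
$$h_i(v)\ge-(y^i)^\top z^i(v)=u_i(G^pu)_i=\rho(G^p)|v^i|^2 .\qquad∎$$

We prove Theorem 3 first, because Theorem 2c uses it.

### Proof of Theorem 3

**a)** Suppose $h_i(v)\ge w|v^i|^2$ for all $i$, with $v\neq0$. The vector $u_i=|v^i|$ then satisfies $wu\le_eGu$, so $w\le\rho(G)$ by the Collatz–Wielandt formula. Equality is attained by $v^i=u_ie$, with $u$ a Perron vector of $G$ and $e$ a fixed unit vector.

**b)** *Upper bounds.* Fix $P\in\mathcal D$ and $S={\rm diag}(s_i)\in\mathcal D$, and put $r_i=P_{ii}^2$. Recall that $\|C\otimes I_n\|_2=\|C\|_2$ for any matrix $C$. For substitutes, Lemma 1 and Cauchy–Schwarz give
$$\sum_i r_ih_i(v)\le\sum_i r_i|v^i|\,|z^i(v)-s_iv^i|\le\|P(G-S)P^{-1}\|_2\,|v|_r^2 .$$
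The same bound with $S=0$ holds for mixed effects. For symmetric substitutes,
$$\sum_i r_ih_i(v)\le\sum_i r_i\frac{|z^i(v)-s_iv^i|^2}{4s_i}\le\tfrac14\|PS^{-1/2}(G-S)P^{-1}\|_2^2\,|v|_r^2 .$$
These are certificates for every $n$. It remains to show that for each $w>w_N^c$, the matrices can be chosen so that the displayed constant is at most $w$.

*Gram matrices.* Let $\Delta$ be the compact convex set of positive semidefinite $N\times N$ matrices of trace one. Each $X\in\Delta$ is the Gram matrix of some $v^1,\dots,v^N\in\mathbb R^N$, and
$$E_i(X,s):=[(G-sI)X(G-sI)^\top]_{ii}=|z^i(v)-sv^i|^2 .$$
For substitutes, define
$$q_i(X,\theta)=\frac t2X_{ii}+\frac{E_i(X,s)}{2t},\qquad\theta=(s,t)\in(0,\infty)^2 .$$
For mixed effects, use the same formula with $s=0$. For symmetric substitutes, let $q_i(X,\theta)=E_i(X,s)/(4s)$ with $\theta=s>0$.

In each case $q_i$ is continuous, linear in $X$ and convex in $\theta$. By Lemma 1, $h_i(v)=\phi_i(X):=\inf_\theta q_i(X,\theta)$. The function $\phi_i$ is nonnegative, concave and upper semicontinuous.

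*Minimax.* We use Sion's (1958) theorem: $\max_X\inf_yf=\inf_y\max_Xf$ if $X$ ranges over a compact convex set, $y$ ranges over a convex set, and $f$ is concave and upper semicontinuous in $X$ and convex and continuous in $y$.

Since $w>w_N^c$, we have $\min_i(\phi_i(X)-wX_{ii})<0$ for each $X\in\Delta$. The maximum over $\Delta$ is attained, so it is negative too. Sion's theorem gives a probability vector $\mu$ with
$$\max_{X\in\Delta}\sum_i\mu_i(\phi_i(X)-wX_{ii})<0 .$$
At the matrix whose only nonzero entry is $X_{ii}=1$, this sum is at least $-w\mu_i$. Hence every $\mu_i>0$. A second application of the theorem gives $\theta_1,\dots,\theta_N$ such that
$$\sum_i\mu_i(q_i(X,\theta_i)-wX_{ii})<0\qquad\text{for all }X\in\Delta .$$

Take $X=\xi\xi^\top$ with $\xi\in\mathbb R^N$ a unit vector, and let $S={\rm diag}(s_i)$. For substitutes and mixed effects, the inequality becomes
$$\sum_i\frac{\mu_i}{t_i}[(G-S)\xi]_i^2<\sum_i\frac{\mu_i}{t_i}(2wt_i-t_i^2)\xi_i^2\le w^2\sum_i\frac{\mu_i}{t_i}\xi_i^2 .$$
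Thus $\|P(G-S)P^{-1}\|_2\le w$ with $P_{ii}^2=\mu_i/t_i$. For symmetric substitutes it becomes $\frac14|PS^{-1/2}(G-S)\xi|^2<w|P\xi|^2$ with $P_{ii}^2=\mu_i$, which is the required bound.

**c)** Apply Lemma B.1 to an orthonormal basis $p_1,\dots,p_N$, for which $G^p=G/2$. This gives the lower bound. The upper bound follows from a) and $\mathcal K^{\rm sub}\subseteq\mathcal K^{\rm mix}$.

Now let $G$ and $G^\top G$ be irreducible, and let $u^L,u^R$ be positive left and right Perron vectors of $G$. Put $P_{ii}=(u^L_i/u^R_i)^{1/2}$, $C=PGP^{-1}$ and $u=Pu^R$. Then $Cu=C^\top u=\rho(G)u$. The matrix $C^\top C$ is nonnegative and irreducible, so $\rho(G)^2$ is its largest eigenvalue and is simple. Hence $s\mapsto\|C-sI\|_2^2$ is differentiable at $0$, with derivative $-2u^\top Cu/|u|^2=-2\rho(G)<0$. Take $S=sI$ in b) with $s>0$ small. ∎

### Proof of Theorem 2

Write $m=|\lambda_{\min}(G)|$ and $M=\|G\|_2$.

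**a)** For $n=1$, $h^{\rm sub}(a,b)=\max\{0,-ab\}$. If $h_i(v)\ge w(v^i)^2$ for all $i$ and $w>0$, then $-v^iz^i(v)\ge w(v^i)^2$ for all $i$. Summing gives $w\le m$. An eigenvector of $\lambda_{\min}(G)$ attains $m$.

**b)** Let $H$ be symmetric with $0\le_eH\le_eG$. Split $\xi\in\mathbb R^N$ into its positive and negative parts $\xi_+,\xi_-$, which have disjoint supports. Then
$$-\xi^\top H\xi\le2\xi_+^\top H\xi_-\le2\xi_+^\top G\xi_-\le2\beta(G)|\xi_+||\xi_-|\le\beta(G)|\xi|^2. \tag{4}$$
Also $\lambda_{\min}(H)\le0$, because $H$ has zero trace. So $|\lambda_{\min}(H)|\le\beta(G)$, with equality when $H$ consists of the links across an optimal partition.

Now identify $\mathbb R^2$ with $\mathbb C$. By Lemma 1, $h_j(v)$ is the maximum of a linear function over a half-disc. It is attained on the bounding semicircle, at a point $y^j=e^{2\mathrm i\theta_j}v^j$ with $|\theta_j|\le\pi/4$. Put $\zeta_j=e^{\mathrm i\theta_j}v^j$. Then
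$$\sum_jh_j(v)=-\operatorname{Re}\sum_{j,k}G_{jk}\,\overline{y^j}\,v^k=-\operatorname{Re}\sum_{j,k}G_{jk}\,e^{-\mathrm i(\theta_j+\theta_k)}\,\bar\zeta_j\zeta_k .$$
The coefficient of $\bar\zeta_j\zeta_k$ is symmetric in $j$ and $k$, so we may replace $\bar\zeta_j\zeta_k$ by its real part. With $H_{jk}:=G_{jk}\cos(\theta_j+\theta_k)$, this gives
$$\sum_jh_j(v)=-(\operatorname{Re}\zeta)^\top H(\operatorname{Re}\zeta)-(\operatorname{Im}\zeta)^\top H(\operatorname{Im}\zeta).$$
Since $|\theta_j+\theta_k|\le\pi/2$, we have $0\le_eH\le_eG$. By (4), the sum is at most $\beta(G)|\zeta|^2=\beta(G)|v|^2$. So $(\mathbf 1,\beta(G))$ is a certificate and $w_2^{\rm sub}\le\beta(G)$. Lemma B.1 with $k=1$ gives the reverse inequality.

**c)** Lemma B.1 gives $\beta_{n-1}\le w_n^{\rm sub}$.

For the certificate, fix $v$ and let $y^i$ attain the maximum in Lemma 1. Put $f^i=(v^i+y^i)/2$, $g^i=(v^i-y^i)/2$ and $u_i=|v^i|$. The constraints on $y^i$ give
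$$|g^i|\le|f^i|,\qquad |f^i|^2+|g^i|^2\le u_i^2 .$$
By symmetry of $G$,
$$\sum_ih_i(v)=-\sum_{i,j}G_{ij}(f^i-g^i)^\top(f^j+g^j)=\sum_{i,j}G_{ij}\big[(g^i)^\top g^j-(f^i)^\top f^j\big].$$
For every $t\in[-1,1]$,
$$|g^i||g^j|-t|f^i||f^j|\le u_iu_j\,\frac{1-t}{2}.$$
Indeed, both sides are affine in $t$. The case $t=1$ follows from $|g^i|\le|f^i|$, and the case $t=-1$ from Cauchy–Schwarz. Write $f^i=|f^i|p_i$ with $p_i\in\mathbb R^n$ a unit vector, and take $t=p_i^\top p_j$. We obtain $\sum_ih_i(v)\le u^\top G^pu\le\beta_n|v|^2$.

Next, let $p$ attain $\beta_n$, and let $u$ be a nonnegative unit Perron vector of $G^p$. Goemans and Williamson (1995) show that a uniformly random hyperplane through the origin separates $p_i$ from $p_j$ with probability
$$\arccos(p_i^\top p_j)/\pi\ge0.878\,(1-p_i^\top p_j)/2 .$$
Let $\epsilon$ be the resulting vector of signs. Then $\beta(G)\ge\mathbb E[u^\top G^\epsilon u]\ge0.878\,\beta_n$.

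Finally, $\beta_N\le w_{N+1}^{\rm sub}=w_N^{\rm sub}\le\beta_N$. For symmetric $G$ we have $\|P(G-S)P^{-1}\|_2\ge\rho(G-S)=\|G-S\|_2$, so $P=I$ is optimal in Theorem 3b.

**d)** With $s=(M-m)/2$, Lemma 1 gives $\sum_ih_i(v)\le\|G-sI\|_2|v|^2=\frac12(M+m)|v|^2$. It remains to prove $m<\beta(G)$, which then also yields $m<M$.

Let $\xi$ be a unit eigenvector of $\lambda_{\min}(G)$, and put $u_i=|\xi_i|$. For every sign vector $\epsilon$ with $\xi_i=\epsilon_iu_i$,
$$m=u^\top G^\epsilon u-u^\top(G-G^\epsilon)u\le\rho(G^\epsilon)\le\beta(G).$$
Suppose $m=\beta(G)$. Then $G^\epsilon u=mu$ and $u^\top(G-G^\epsilon)u=0$ for every such $\epsilon$.

If $u$ has a zero entry, connectivity gives $i,j$ with $u_i=0<u_j$ and $G_{ij}>0$. Choosing $\epsilon_i=-\epsilon_j$ gives $(G^\epsilon u)_i>0=mu_i$, a contradiction. So $u$ is positive and $G=G^\epsilon$. This makes $G$ bipartite, contrary to the hypothesis. ∎

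### Proof of Theorem 4

**a)** Let $s=\max\{m,(M-m)/2\}$, so that $\|G-sI\|_2=s+m$. Lemma 1 gives
$$\sum_ih_i(v)\le\frac{(s+m)^2}{4s}|v|^2=\sigma(G)|v|^2 .$$

**b)** The two substitute classes coincide for $n=1$, so $w_n^{\rm sym}\ge m$ by Theorem 2a.

Let $u$ be a nonnegative Perron vector of $G$. Choose signs $\epsilon_i$ that minimize $\sum_{i,j}G_{ij}u_iu_j\epsilon_i\epsilon_j$. Flipping one sign cannot lower this sum, and $G_{ii}=0$. Hence $u_i\epsilon_i\sum_jG_{ij}u_j\epsilon_j\le0$ for each $i$. Put $v^i=u_i(1,\sqrt3\,\epsilon_i)/2$. Then
$$|v^i|=u_i,\qquad |z^i(v)|\ge Mu_i/2,\qquad (v^i)^\top z^i(v)\le Mu_i^2/4 .$$
Therefore $h_i(v)\ge\frac M8|v^i|^2$ for all $i$.

The bound $w_n^{\rm sym}\le\sigma(G)$ follows from a). As a function of $M/m$, the ratio $\sigma(G)/\max\{m,M/8\}$ equals $1$ on $[1,3]$, increases on $[3,8]$ and decreases afterwards. Its value at $8$ is $81/56$.

**c)** Define
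$$\psi(t)=\tfrac12\Big[\sqrt{m^2+(M^2-m^2)t}+m-(M+m)t\Big].$$
Let $\xi$ be the given eigenvector and $u$ the positive Perron vector. For $v^i=(\xi_i,\varepsilon u_i)$ we have $z^i(v)=(-m\xi_i,\varepsilon Mu_i)$. Hence
$$h_i(v)=\psi(t_i)|v^i|^2,\qquad t_i=\varepsilon^2u_i^2/|v^i|^2>0 .$$
Now $\psi(0)=m$ and $\psi'(0)=(M+m)(M-3m)/(4m)$. All $t_i$ tend to $0$ with $\varepsilon$. If $M>3m$, then $\min_i\psi(t_i)>m$ for small $\varepsilon>0$, and so $w_2^{\rm sym}>m$.

**d)** Here $m=1$ and $M=N-1$. Let $\xi^1,\dots,\xi^N\in\mathbb R^2$ be unit vectors with sum zero, and put $v^i=(\sqrt{1-t}\,\xi^i,\sqrt t)$. Then $|v^i|=1$ and $h_i(v)=\psi(t)$ for all $i$. At $t=(M-3m)/(4(M-m))$ we have $\psi(t)=\sigma(G)$. ∎

## Appendix C. Best response dynamics: Proof of Theorem 5

Fix an agent $i$ and write $J=J^i$. For $y,y'\in\mathcal X^i$ and $z,z'\in z^i(\mathcal X)$, integrating $K^i$ twice gives
$$J(y,z')-J(y',z')-J(y,z)+J(y',z)=(y-y')^\top\bar K(z'-z) \tag{5}$$
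for some $\bar K\in\kappa_2\mathcal K^c$. By strong convexity, the best response $b$ to $z$ exists, is unique, and satisfies
$$J(y,z)\ge J(b,z)+\tfrac{\kappa_1}2|y-b|^2\qquad\text{for all }y\in\mathcal X^i. \tag{6}$$
Adding (6) at $z$ and at $z'$ and using (5) shows that the best response is $\kappa_2/\kappa_1$-Lipschitz in $z$. Hence $B$ is Lipschitz and $V$ is locally Lipschitz on $\mathcal X$. With $d=B(x)-x$, inequality (6) also gives
$$V(x)\ge\tfrac{\kappa_1}2|d|_r^2. \tag{7}$$

**a)** Let $x_+=x+\tau d$, $z=z^i(x)$ and $e=z^i(d)$. Let $b$ and $b_+$ be the best responses to $z$ and $z+\tau e$. By (5),
$$V_i(x_+)=J(x_+^i,z)-J(b_+,z)+\tau(x_+^i-b_+)^\top\bar Ke .$$
Strong convexity and (6) give
$$J(x^i_+,z)-J(b_+,z)\le(1-\tau)V_i(x)-\tfrac{\kappa_1}2\tau(1-\tau)|d^i|^2-\tfrac{\kappa_1}2|b-b_+|^2 .$$
Since $x_+^i-b_+=-(1-\tau)d^i+(b-b_+)$,
$$\tau(x_+^i-b_+)^\top\bar Ke\le\tau(1-\tau)\kappa_2h_i(d)+\tfrac{\kappa_1}2|b-b_+|^2+\frac{\tau^2\kappa_2^2}{2\kappa_1}|e|^2 .$$
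Add these two bounds, multiply by $r_i$ and sum over $i$. The certificate and the definition of $\ell$ yield
$$V(x_+)\le(1-\tau)V(x)+\Big[\tau(1-\tau)\big(\kappa_2w-\tfrac{\kappa_1}2\big)+\tfrac{\kappa_1}2\ell^2\tau^2\Big]|d|_r^2 .$$
We have $\kappa_2w-\frac{\kappa_1}2\le\frac{\kappa_1}2(1-\gamma)$ and $1-\gamma\ge0$. So the bracket is at most $\frac{\kappa_1}2[\tau(1-\gamma)+\ell^2\tau^2]$, and (7) proves a).

**b)** Extend $B$ to $\mathbb R^{Nn}$ by composing it with the projection onto $\mathcal X$. The dynamics then have a unique global solution. It stays in $\mathcal X$, because
$$x(t)=e^{-t}x(0)+\int_0^te^{s-t}B(x(s))\,ds$$
is an average of points of $\mathcal X$. Since $x(t+\tau)=x(t)+\tau d+o(\tau)$ and $V$ is locally Lipschitz, part a) gives $\frac{d}{dt}V(x(t))\le-\gamma V(x(t))$ almost everywhere. Gronwall's inequality proves b).

**c)** Let $b=B(x)$ and $v=b-x^\star$. Optimality gives $\nabla_{x^i}J^i(b^i,z^i(x))^\top v^i\le0\le F^i(x^\star)^\top v^i$. Therefore
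$$(F^i(b)-F^i(x^\star))^\top v^i\le\big(F^i(b)-\nabla_{x^i}J^i(b^i,z^i(x))\big)^\top v^i\le\kappa_2|z^i(d)||v^i| .$$
Summing with weights $r_i$ gives $\alpha|v|_r^2\le\kappa_1\ell|d|_r|v|_r$. Hence $|x-x^\star|_r\le(1+\kappa_1\ell/\alpha)|d|_r$, and (7) completes the proof. ∎

## Appendix D. A pointwise condition for uniform P-functions

The sufficient condition of PO for uniform P-functions combines rows of $\nabla F$ evaluated at different points. In a footnote to their Remark D.1, they ask whether a pointwise condition suffices. That condition is
$$\xi^\top H_{x,\xi}\nabla F(x)\xi\ge\eta_0|\xi|^2\qquad\text{for all }x\in\mathcal X,\ \xi\in\mathbb R^d,$$
with diagonal matrices $0\prec H_{x,\xi}\preceq CI$ and constants $\eta_0,C>0$. It implies the hypothesis below with $\eta=\eta_0/(dC)$. The answer is therefore yes on rectangles, which are the sets on which PO use the property.

**Proposition D.1.** *Let $F$ be continuously differentiable near a rectangle $\mathcal X\subseteq\mathbb R^d$, and let $\eta>0$. Suppose $\max_k\xi_k[\nabla F(x)\xi]_k\ge\eta|\xi|^2$ for all $x\in\mathcal X$ and $\xi\in\mathbb R^d$. Then*
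$$\max_k\,(x_k-y_k)(F_k(x)-F_k(y))\ge\eta|x-y|^2\qquad\text{for all }x,y\in\mathcal X .$$

*Proof.* We use the theorem of Gale and Nikaido (1965), in the form of Facchinei and Pang (2003, Proposition 3.5.9a). If a continuously differentiable map $\Phi$ has a P-matrix Jacobian throughout a rectangle, then $\max_k(x_k-y_k)(\Phi_k(x)-\Phi_k(y))>0$ for all distinct $x,y$ in it.

Fix $v=x-y\ne0$. The hypothesis passes to principal submatrices. After freezing the coordinates with $v_k=0$, we may therefore assume that no $v_k$ vanishes. Define a matrix $L$ by
$$[L\xi]_k=\frac{2v^\top\xi}{v_k}-\frac{|v|^2\xi_k}{v_k^2}.$$
Then
$$|\xi|^2-\xi_k[L\xi]_k=\Big|\xi-\frac{\xi_k}{v_k}v\Big|^2\ge0,$$
with equality for every $k$ when $\xi=v$.

For $0<\eta'<\eta$, put $\Phi(u)=F(u)-\eta'Lu$. We have $\max_k\xi_k[\nabla\Phi(u)\xi]_k\ge(\eta-\eta')|\xi|^2$, so $\nabla\Phi(u)$ is a P-matrix on $\mathcal X$. Hence some $k$ satisfies
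$$v_k(F_k(x)-F_k(y))>\eta'v_k[Lv]_k=\eta'|v|^2 .$$
Let $\eta'$ increase to $\eta$. ∎
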